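\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\Vl}{\mathcal V^{\mathrm{loc}}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\LCM}{LCM}

\title[Asymptotics for a bivariate quadratic LCM]{Asymptotics for the Least Common Multiple of a Bivariate Quadratic Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

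\begin{document}

\begin{abstract}
For a quadratic polynomial $F\in\Z[x,y]$, let $\psi_F(N)$ be the logarithm of the least common multiple of its values in $[1,N]$. Kimmel determined the order of magnitude of $\psi_F(N)$. We prove an asymptotic formula in every case where he obtained only the order. For generic $F$ we show that
\[
\psi_F(N)=\frac{\kappa_F}{2}\,\frac{N\log\log N}{\sqrt{\log N}}+O\Big(\frac{N}{\sqrt{\log N}}\Big),
\]
where $\kappa_F$ is an explicit product of local densities. The main term is exactly that of a random set of the same density. For $x^2+y^2+1$ the leading constant is half the Landau--Ramanujan constant, which is half the conjectured value.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{LCM of polynomial values}
One form of the prime number theorem is $\log\LCM\{1,\dots,N\}\sim N$. The analogous asymptotics for consecutive values of a polynomial were found by Hong, Qian and Tan \cite{HQT} for products of linear factors, and by Cilleruelo \cite{Cil} for irreducible quadratics.

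Kimmel \cite{Kim} studied the problem in two variables. Let
\[
F(x,y)=ax^2+bxy+cy^2+ex+fy+g\in\Z[x,y]
\]
have degree $2$ and be unbounded above. Put $\V=F(\Z^2)$ and
\[
\psi_F(N)=\log\LCM(\V\cap[1,N]),\qquad \delta_F(N)=\frac{|\V\cap[1,N]|}{N}.
\]
When the partial derivatives of $F$ are linearly dependent, he deduced the asymptotics of $\psi_F$ from the one-variable results. We assume from now on that they are independent. Write
\[
\Delta=b^2-4ac,\qquad D=af^2+ce^2-bef+\Delta g.
\]
We call $F$ \emph{generic} if $\Delta$ is not a square and $D\ne0$, and \emph{degenerate} otherwise. Kimmel showed that $\psi_F(N)\asymp N$ for degenerate $F$. His main theorem states that, for generic $F$,
\begin{equation}\label{kimmel}
\psi_F(N)\asymp\frac{N\log\log N}{\sqrt{\log N}}.
\end{equation}
For $F=x^2+y^2+1$ he conjectured that the ratio of the two sides tends to the Landau--Ramanujan constant $0.76422\ldots$ (see Section 6 of the arXiv version of \cite{Kim}).

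\subsection{A random model}
Keep each integer in $[1,N]$ independently with probability $\delta$, where $\delta\to0$ and $N\delta\to\infty$. By \cite{CRSZ}, the logarithm of the LCM of the resulting set is $(1+o(1))N\delta\log(1/\delta)$ with probability tending to $1$. For generic $F$ one has $\delta_F(N)\asymp(\log N)^{-1/2}$, so \eqref{kimmel} matches this model up to a bounded factor. We will show that the factor is $1$.

\subsection{Primes represented by $F$}
The size of $\psi_F$ is governed by
\[
S_k(N)=\#\{p\text{ prime}: kp\le N,\ kp\in\V\}.
\]
The order of magnitude of $S_1$ is due to Iwaniec \cite{Iw}, and \eqref{kimmel} rests on an extension of his sieve argument.

A new method for shifted primes was recently introduced by OpenAI \cite{OAI} and developed by L\"u, Wang and Wu \cite{LWW}. Using it, Jiang, Lau and L\"u \cite{JLL} found the asymptotics of $S_1$ for $x^2+y^2+1$. Hughes \cite{Hu} did the same for $x^2+y^2+g$, and treated multiplicative functions at $kp+h$ for fixed $k$ and $h$. These results do not yet give the asymptotics of $\psi_F$. Any bounded set of $k$ contributes only $O(N/\sqrt{\log N})$, and for general $F$ membership in $\V$ is not a multiplicative condition.

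\subsection{Main results}
We first dispose of the degenerate cases.

\begin{theorem}\label{thm-deg}
Let $F$ be degenerate. For each $k\ge1$, the primes $p$ whose least positive multiple in $\V$ is $kp$ have a natural density $\pi_k$ among the primes, and
\[
\psi_F(N)\sim c_FN,\qquad c_F=\sum_{k\ge1}\frac{\pi_k}{k}>0.
\]
\end{theorem}

Our main theorem concerns generic $F$. Let $\V_p=F(\Z_p^2)$, let $\vol$ be the Haar probability measure on $\Z_p$, and put
\[
\kappa_F=\frac{2}{\sqrt\pi}\prod_p\frac{\vol(\V_p)}{\sqrt{1-1/p}},\qquad
\rho(k)=\prod_p\frac{\vol(\V_p\cap k\Z_p^\times)}{\vol(\V_p)\vol(k\Z_p^\times)}.
\]
The products are taken over increasing $p$. By Lemma \ref{lem-local} they converge, and $\kappa_F>0$.

\begin{theorem}\label{thm-main}
For every generic $F$,
\begin{equation}\label{main1}
\psi_F(N)=\frac{\kappa_F}{2}\,\frac{N\log\log N}{\sqrt{\log N}}+O\Big(\frac{N}{\sqrt{\log N}}\Big).
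\end{equation}
In terms of $\delta=\delta_F(N)$,
\begin{equation}\label{main2}
\psi_F(N)=N\delta\log(1/\delta)+O(N\delta).
\end{equation}
\end{theorem}

\begin{remark}
For $x^2+y^2+1$, the constant $\kappa_F$ is the Landau--Ramanujan constant. So the limit in Kimmel's conjecture exists, but equals $0.38211\ldots$. The factor $1/2$ appears because the relevant multipliers $k$ stop at $\sqrt{\log N}$.
\end{remark}

\begin{remark}
The error term in \eqref{main2} is best possible in general. Replacing $(F,N)$ by $(jF,jN)$ fixes $N\delta$ and adds $\log j$ to both $\psi_F(N)$ and $\log(1/\delta)$. For a large fixed $j$, the error for $jF$ therefore has exact order $N\delta$.
\end{remark}

We deduce Theorem \ref{thm-main} from the following uniform estimate.

\begin{theorem}\label{thm-Sk}
For every generic $F$ there is $\eta>0$ such that, uniformly for $k\le\log^5N$,
\[
S_k(N)=\frac{\kappa_FN}{k\log^{3/2}N}\big(\rho(k)+O(\log^{-\eta}N)\big).
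\]
\end{theorem}

The proof has two main ingredients. The first is a local-global principle for almost all integers, in the spirit of Bernays \cite{Ber} and Odoni \cite{Od}. The second is a bilinear estimate, Proposition \ref{prop-II}. Its coefficients need not be supported on integers without small prime factors, and this lets us absorb a growing $k$.

We prove the bilinear estimate in full in Section \ref{sec-II}, but the plan of that proof belongs to \cite{OAI}. This includes the determinant graph, its auxiliary primes in separated ranges, the removal of bad vertices and the comparison with major arcs. High moments were used earlier for divisibility graphs in \cite{HR}, and the treatment of the major arcs follows Matom\"aki and Radziwi\l\l\ \cite{MR}. We bound the moments by an inequality for functions of low degree; compare the tensor product argument by which Hughes \cite{Hu} shortens the same step. The reduction in Section \ref{sec-Sk} is close to those in \cite{JLL,Hu}.

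\subsection{Notations and assumptions}
We write $L=\log N$ and $e(z)=e^{2\pi iz}$. The letter $p$ denotes a prime, and $\eta$ a small positive constant that may change between occurrences. Constants may depend on $F$ and on parameters called fixed. They are not claimed to be effective.

Suppose that $\Delta\neq0$. Let $G$ be the quadratic part of $F$ and $\mathbf x_0\in\Delta^{-1}\Z^2$ the critical point of $F$. Then $F(\mathbf x)=G(\mathbf x-\mathbf x_0)+D/\Delta$. Put
\[
\Gamma=\Z^2-\mathbf x_0,\qquad \Gamma_p=\Z_p^2-\mathbf x_0,\qquad h=D\operatorname{sgn}\Delta,\qquad \ell(n)=|\Delta|n-h.
\]
Thus $n\in\V$ if and only if $\ell(n)/|\Delta|\in G(\Gamma)$, and likewise over $\Z_p$. We identify $\Q^2$ with the algebra $\mathbb K=\Q[t]/(t^2-\Delta)$ so that $G$ is a rational multiple of the norm and $\Gamma$ lies in the maximal order $\mathcal O$. Then $\Gamma$ is a union of residue classes of $\mathcal O$ modulo some integer $m_0$.

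If also $D\ne0$, put $q_0=8|\Delta D|$ and $\chi=(\frac{\Delta}{\cdot})$. A prime $p\nmid q_0$ is \emph{split} if $\chi(p)=1$, and \emph{inert} otherwise. Let $\fb(l)=1$ if every inert prime divides $l$ to an even power, and $\fb(l)=0$ otherwise. Finally, $\Vl$ is the set of positive integers $n$ with $\ell(n)>0$ that lie in every $\V_p$. It contains all large elements of $\V$.

\section{Proof of the degenerate cases}

\begin{proof}[Proof of Theorem \ref{thm-deg}]
Call a set of primes \emph{regular} if it can be approximated, up to sets of arbitrarily small upper density, by sets defined by a Frobenius condition in a finite Galois extension of $\Q$. Regular sets form a Boolean algebra, and they have natural densities by Chebotarev's theorem. We claim that $\{p:kp\in\V\}$ is regular for each $k$.

If $\Delta=0$, a unimodular substitution turns $F$ into $a'x^2+e'x+f'y+g$ with $f'\ne0$. Then $\V$ is periodic, and the claim follows.

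Let $\Delta\ne0$ and $D=0$. Then $kp\in\V$ means that some $w\in\Gamma$ has norm $rp$, for a fixed rational $r\ne0$. For large $p$, such a $w$ is divisible by a prime ideal $\mathfrak p$ of norm $p$. Suppose that $\mathfrak p'$ has prime norm $p'$ and lies in the same narrow ray class modulo $m_0$. Then $\mathfrak p'=z\mathfrak p$ with $z\equiv1\pmod{m_0}$ totally positive, and $zw\in\Gamma$ has norm $rp'$. So, with finitely many exceptions, our set consists of the prime norms from a union of ray classes. It is regular by class field theory.

Let $\Delta$ be a nonzero square and $D\neq0$. By Lemma \ref{lem-sieve}, for almost all $p$ the number $\ell(kp)$ has a prime factor in each of the sets of Lemma \ref{lem-global}. For these $p$, the condition $kp\in\V$ is equivalent to $kp\in\V_{p'}$ for all $p'\mid q_0$. Each $\V_{p'}$ is compact and, by Lemma \ref{lem-local}(ii), has at most one boundary point. Hence the condition can be approximated by congruences, and the claim follows.

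So the densities $\pi_k$ exist. Let $k(p)p$ be the least positive multiple of $p$ in $\V$, if there is one. Higher prime powers contribute $O(\sqrt N)$ to $\psi_F(N)$, so for fixed $k_0$,
\[
\psi_F(N)=\sum_{k\le k_0}\ \sum_{\substack{p\le N/k\\k(p)=k}}\log p+O\Big(\frac N{k_0}+\sqrt N\Big).
\]
Let $N\to\infty$ and then $k_0\to\infty$. The limit $c_F$ is positive because $\psi_F(N)\gg N$ by \cite{Kim}.
\end{proof}

\section{Proof of the generic case}

Here we deduce Theorem \ref{thm-main} from Theorem \ref{thm-Sk} and three lemmas. The first two are proved in Section \ref{sec-Sk}. The second is already in \cite{Kim}.

\begin{lemma}\label{lem-density}
We have $\delta_F(N)=\kappa_FL^{-1/2}(1+O(L^{-\eta}))$.
\end{lemma}

\begin{lemma}\label{lem-pairs}
Let $k_2<k_1\le L^5$, and let $S_{k_1,k_2}(N)$ count the primes $p\le N/k_1$ with $k_1p,k_2p\in\V$. With $u(n)=(n/\phi(n))^3$,
\[
S_{k_1,k_2}(N)\ll\frac{N}{k_1L^2}\,u(k_1)u(k_2)u(k_1-k_2).
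\]
\end{lemma}

The third lemma explains why the local factors do not disturb the random model.

\begin{lemma}\label{lem-rho}
For $y\ge1$ we have $\sum_{k\le y}\rho(k)/k=\log y+O(1)$.
\end{lemma}

\begin{proof}
Write $\rho(k)=\prod_p\rho_p(v_p(k))$. Each $\rho_p$ is bounded. By Lemma \ref{lem-local}(i), $\rho_p(0)=1+O(p^{-2})$ and $\rho_p(j)=1+O(1/p)$. Put $\rho_p(-1)=0$ and
\[
r(d)=\prod_p\big(\rho_p(v_p(d))-\rho_p(v_p(d)-1)\big).
\]
Then $\rho=1*r$ and $\sum_d|r(d)|d^{-1/2}<\infty$. So the sum in the lemma is $(\log y)\sum_dr(d)/d+O(1)$. Finally,
\[
\sum_d\frac{r(d)}d=\prod_p\sum_{j\ge0}\rho_p(j)\vol(p^j\Z_p^\times)=1,
\]
because the sets $p^j\Z_p^\times$ partition $\Z_p\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\mathcal Q$ be the set of primes $p$ with $kp\in\V\cap[1,N]$ for some $k\le\sqrt L$. Every other prime dividing the LCM is at most $N/\sqrt L$. Also $\log p=L+O(\log L)$ for $N/L^2<p\le N$. Hence
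\begin{equation}\label{psiQ}
\psi_F(N)=|\mathcal Q|\,(L+O(\log L))+O(N/\sqrt L).
\end{equation}
By Bonferroni's inequalities and Lemma \ref{lem-pairs},
\[
0\le\sum_{k\le\sqrt L}S_k(N)-|\mathcal Q|\le\sum_{k_2<k_1\le\sqrt L}S_{k_1,k_2}(N)\ll\frac N{L^{3/2}}.
\]
The last step uses Cauchy--Schwarz in $k_2$ and $\sum_{n\le y}u(n)^2\ll y$. Theorem \ref{thm-Sk} and Lemma \ref{lem-rho} now give
\[
|\mathcal Q|=\kappa_FNL^{-3/2}\big(\tfrac12\log L+O(1)\big).
\]
With \eqref{psiQ} this proves \eqref{main1}. Lemma \ref{lem-density} then gives \eqref{main2}.
\end{proof}

\section{Preliminary lemmas}

\subsection{Lemmas from sieve theory and prime number theory}
We use the following standard upper bound sieve; see \cite[Chapters 6 and 7]{FI}.

\begin{lemma}\label{lem-sieve}
Let $N^{1/2}\le X\le N$. For each $p\le N^{1/3}$ let $\Omega_p$ be a set of at most $3p$ classes modulo $p^2$. The number of positive integers up to $X$ that avoid every $\Omega_p$ is $O(X\exp(-\sum_p|\Omega_p|/p^2))$.
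\end{lemma}

Let $\sigma_p(r)=p/(p-1)$ if $p\mid r$, and $\sigma_p(r)=1-(p-1)^{-2}$ otherwise. Put $\fS(r)=\prod_p\sigma_p(r)$. By \cite[Lemma 2.1]{GY}, for even $r\le N^3$ and $N^{1/10}\le y\le N$,
\begin{equation}\label{GY}
\sum_{\substack{m\le y\\(m,r)=1}}\frac{\mu(m)}{\phi(m)}\ll e^{-\eta\sqrt L},\qquad
\sum_{\substack{m\le y\\(m,r)=1}}\frac{\mu(m)}{\phi(m)}\log\frac ym=\fS(r)+O(e^{-\eta\sqrt L}).
\end{equation}
We also need a standard consequence of the Vinogradov--Korobov zero-free region and Siegel's theorem; see \cite[Lemma 3.9]{MSTT}. For fixed $B$, any interval $I\subset[N^{1/10},N^3]$, any class $r$ modulo $q\le L^B$ and any $|t|\le N^3$,
\begin{equation}\label{VK}
\sum_{m\in I,\ m\equiv r\,(q)}\mu(m)m^{-1-it}\ll L^{-B}.
\end{equation}

\begin{lemma}\label{lem-mean}
Let $F$ be generic. Suppose that $q_0\mid q$, $q\le L^{11}$, $(l_0,q)=1$, $\chi(l_0)=1$ and $NL^{-21}\le X\le NL$. For $p\nmid q$, take either $w_p(l)=\fb(p^{v_p(l)})$ throughout, or $w_p(l)=\fb(p^{v_p(l)})\sigma_p(l)$ throughout. For $p\mid q$ take $w_p=1$. Then
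\[
\sum_{\substack{l\le X\\l\equiv l_0\,(q)}}\prod_pw_p(l)=\frac{2X}{q\sqrt{\pi L}}\big(1+O(L^{-1/2})\big)\prod_p\Big(1-\frac1p\Big)^{-1/2}\int_{\Z_p}w_p.
\]
\end{lemma}

\begin{proof}
Detect the class by characters $\chi_1$ modulo $q$. The resulting Dirichlet series is $(L(s,\chi_1)L(s,\chi\chi_1))^{1/2}$ times an Euler product that converges absolutely and is uniformly bounded for $\Re s\ge3/4$. By the classical zero-free region and Siegel's theorem, the characters with neither $\chi_1$ nor $\chi\chi_1$ principal contribute $O(Xe^{-\eta\sqrt L})$.

The other two characters contribute equally, since $\chi(l)=1$ whenever $\fb(l)=1$ and $(l,q)=1$. The Selberg--Delange method \cite[Chapter II.5]{Ten} gives the stated main term. The Euler factors at $p\mid q$ have product $(\log L)^{O(1)}$ for $\Re s\ge1-1/\log L$, so the relative error is $(\log L)^{O(1)}/L$.
\end{proof}

\subsection{A technical lemma}

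\begin{lemma}\label{lem-weil}
Let $q,w\ge1$ and $(r,w)=1$. Let $I_1,I_2$ be intervals of at most $w$ integers. Count the $(y_1,y_2)\in I_1\times I_2$ that lie in a given class modulo $q$ and satisfy $y_1y_2\equiv r\pmod w$. Translating $I_1$ by an integer changes this count by $O(q^2w^{3/5})$.
\end{lemma}

\begin{proof}
Detect the conditions modulo $q$ by additive characters, and expand the resulting function of $y_2$ in additive characters modulo $w$. At the cost of a factor $O(\log2w)$, we are left with sums
\[
\sum_{\substack{y\in I_1\\(y,w)=1}}e\Big(\frac{r_1y}q+\frac{r_2\bar y}w\Big)=\frac1w\sum_{j\bmod w}S(-j,r_2;w)\sum_{y\in I_1}e\Big(\Big(\frac jw+\frac{r_1}q\Big)y\Big),
\]
where $S$ is the Kloosterman sum. A term with $j/w+r_1/q\in\Z$ is invariant under translation. In any other term, the distance from $j/w+r_1/q$ to $\Z$ is $n/(qw)$, where $(j,w)\mid n$ and each $n\le qw$ occurs at most twice. By Weil's bound these terms total $\ll q\tau(w)w^{1/2}\sum_{n\le qw}(n,w)^{1/2}/n$, which suffices.
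\end{proof}

\subsection{Lemmas for quadratic polynomials}
In this subsection $\Delta D\ne0$.

\begin{lemma}\label{lem-local}
\begin{enumerate}
\item[(i)] If $p$ is split, then $\V_p=\Z_p$. If $p$ is inert, then $n\in\V_p$ exactly when $\ell(n)=0$ or $v_p(\ell(n))$ is even, and so $\vol(\V_p)=p/(p+1)$.
\item[(ii)] If $p\mid q_0$, $n\in\V_p$ and $\ell(n')\in\ell(n)(1+q_0\Z_p)$, then $n'\in\V_p$.
\item[(iii)] Let $F$ be generic. Let $n$ be an integer with $\ell(n)>0$ and $n\in\V_p$ for all $p\mid q_0$. Then the largest divisor $l$ of $\ell(n)$ prime to $q_0$ has $\chi(l)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\nmid q_0$ we have $\Gamma_p=\Z_p^2$, and $G$ is equivalent over $\Z_p$ to $xy$ or to the unramified norm form. This gives (i).

For (ii), each element of $1+q_0\Z_p$ is the square of an element of $1+\Delta\Z_p$, and multiplication by the latter preserves $\Gamma_p$.

For (iii), note that $G$ represents $\ell(n)/|\Delta|$ over $\mathbb R$, because $F$ is unbounded above. So the Hilbert symbol $(a\ell(n)/|\Delta|,\Delta)_v$ is $1$ at infinity and at the primes dividing $q_0$. At any other $p$ it is $\chi(p)^{v_p(al)}=\chi(p)^{v_p(l)}$, since $p\mid a$ forces $\chi(p)=1$. Now apply the product formula.
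\end{proof}

\begin{lemma}\label{lem-global}
There are finitely many sets of split primes, each of positive natural density, with the following property. If $n\in\Vl$ and $\ell(n)$ has a prime factor in each set, then $n\in\V$.
\end{lemma}

\begin{proof}
Let $\mathbb T$ be the norm one torus of $\mathbb K$. Let $\mathbb U\subset\mathbb T(\mathbb A_f)$ consist of the units of $\widehat{\mathcal O}$ of norm one that are $1$ modulo $m_0$. This group preserves $\prod_p\Gamma_p$. Put $\mathcal H=\mathbb T(\mathbb A_f)/\mathbb T(\Q)\mathbb U$. By Hilbert's Theorem 90, $z\mapsto z/\bar z$ maps the ray class group of $\mathbb K$ modulo $m_0$ onto $\mathcal H$. In particular $\mathcal H$ is finite.

For $\omega\in\mathcal H$, let $\mathcal C_\omega$ be the set of split $p$ such that $(p,p^{-1})\in\mathbb K\otimes\Q_p=\Q_p\times\Q_p$ has class $\omega$, for some ordering of the two factors. Prime ideals are equidistributed in ray classes, so $\mathcal C_\omega$ has positive density. We make these sets disjoint by assigning primes alternately to $\omega$ and $\omega^{-1}$. After removing finitely many primes, we may assume that $\Gamma_p=\Z_p\times\Z_p$ and that $G$ is a unit times the norm at each of them.

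Let $n$ be as in the statement. Choose solutions $w_p\in\Gamma_p$ of $G(w_p)=\ell(n)/|\Delta|$, and a solution $w\in\mathbb K$ by the Hasse--Minkowski theorem. For each $\omega$, select a prime $p\in\mathcal C_\omega$ dividing $\ell(n)$, and at this prime take $w_p=(1,z_p)$, so that $p\mid z_p$.

Let $\omega^{-1}$ be the class of $(w_p/w)_p$. At the prime selected for $\omega$, replace $w_p$ by $(p,z_p/p)\in\Gamma_p$. The class is now trivial, so $w_p/w=tu_p$ with $t\in\mathbb T(\Q)$ and $(u_p)\in\mathbb U$. Then $tw$ lies in every $\Gamma_p$, hence in $\Gamma$, and $G(tw)=\ell(n)/|\Delta|$.
\end{proof}

\begin{lemma}\label{lem-exc}
Let $F$ be generic, $k\le L^5$ and $\eta>0$ fixed. Let $\mathcal C$ be a set of split primes up to $N^{1/3}$ with $\sum_{p\in\mathcal C}1/p\ge2\eta\log L$. There are $O(Nk^{-1}L^{-1/2-\eta})$ integers $m\le N/k$ such that $km\in\Vl$ and $\ell(km)$ has no prime factor in $\mathcal C$. Of these, $O(Nk^{-1}L^{-3/2-\eta})$ are prime.
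\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-sieve} with the primes $p\nmid q_0k$. Exclude $p\,\|\,\ell(km)$ for inert $p$, and $p\mid\ell(km)$ for $p\in\mathcal C$. For the second bound also exclude $p\mid m$, which is a different class because $p\nmid h$. Omitting the primes dividing $k$ costs a factor $(\log L)^{O(1)}$.
\end{proof}

\section{Small multiples of large primes represented by $F$}\label{sec-Sk}

In this section $F$ is generic and $k\le L^5$.

\subsection{An upper bound for $S_{k_1,k_2}(N)$}
\begin{proof}[Proof of Lemma \ref{lem-pairs}]
Sieve the integers $m\le N/k_1$ by the primes $p\nmid q_0k_1k_2(k_1-k_2)$. Exclude $p\mid m$, and for inert $p$ also exclude $p\,\|\,\ell(k_im)$ for $i=1,2$. Then $|\Omega_p|$ is $p$ for split $p$ and $3p-2$ for inert $p$. Lemma \ref{lem-sieve} gives the result.
\end{proof}

\subsection{The main terms}
Put $q=(q_0k)^2$. Let $t$ be a positive integer composed of primes dividing $q_0$. Let $l_0$ be a reduced class modulo $q$ with $\Delta\mid tl_0+h$. The \emph{cell} $(t,l_0)$ is the set of $n$ with
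\[
\ell(n)=tl,\qquad l\equiv l_0\pmod q.
\]
It is a residue class modulo $tq/|\Delta|$, which we view both in $\Z$ and in $\prod_{p\mid q}\Z_p$. By Lemma \ref{lem-local}(i) and (ii), the set
\[
U_k=\prod_{p\mid q}(\V_p\cap k\Z_p^\times)
\]
is a disjoint union of cells, apart from the null set where some component of $\ell(n)$ vanishes. For $k=1$ the same holds for $U=\prod_{p\mid q_0}\V_p$. In these cells $\chi(l_0)=1$ by Lemma \ref{lem-local}(iii), and a large integer $n$ lies in $\Vl$ exactly when $\fb(l)=1$.

The cells with $t>L^{20}$ have total volume $O(L^{-10})$ and contain $O(NL^{-10})$ integers in $[1,N]$, so we may ignore them. There are $O(L^{30})$ other cells. In each of them, $n\le N$ means $l\le X:=\ell(N)/t$, and $X/q$ is $N+O(1)$ times the volume of the cell.

\begin{proof}[Proof of Lemma \ref{lem-density}]
Summing the first case of Lemma \ref{lem-mean} over the cells of $U$ gives
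\[
|\Vl\cap[1,N]|=\kappa_FNL^{-1/2}(1+O(L^{-1/2})).
\]
By Lemmas \ref{lem-global} and \ref{lem-exc}, all but $O(NL^{-1/2-\eta})$ of these integers lie in $\V$.
\end{proof}

Now take the second case of Lemma \ref{lem-mean}. For $p\nmid q$ we have $p\Z_p\subset\V_p$, and so
\[
\int_{\Z_p}w_p=\frac p{p-1}\Big(\vol(\V_p)-\frac1p\Big)=\frac p{p-1}\vol(\V_p\cap\Z_p^\times).
\]
Also $\fS(ql)=\frac q{\phi(q)}\prod_{p\nmid q}\sigma_p(l)$ and $\rho(k)\ll\log L$. Summing over the cells of $U_k$ gives
\begin{equation}\label{model}
\sum_{\substack{n\le N\\n\in\Vl\cap U_k}}\fS(ql)=\frac{\kappa_FN}{k\sqrt L}\big(\rho(k)+O(L^{-1/3})\big).
\end{equation}

\subsection{An asymptotic formula for $S_k(N)$}
We need the following estimate, whose proof is deferred to Section \ref{sec-II}.

\begin{proposition}\label{prop-II}
Fix integers $A\ge1$ and $h\ne0$ and a real $\epsilon>0$, and put $K=200A$. Suppose that $Y=Y_1\cdots Y_K$, where
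\[
Y_1\ge\exp(L^\epsilon),\qquad Y_{i+1}\ge2Y_i,\qquad Y_K\ge Y^{99/100},\qquad Y\le\exp(L^{1/10}).
\]
Let $\cP_i$ be the set of primes in $(Y_i,2Y_i]$, and let $\mathcal A=\{p_1\cdots p_K:p_i\in\cP_i\}$. Let $M,V\ge N^{1/10}$ and $x=MV\le N^2$. Let $\alpha,\beta,\gamma,\theta$ be complex sequences bounded by $1$, supported on $(M,2M]$, $(V,2V]$, $\mathcal A$ and $\mathbb N$ respectively. If $\alpha$ is the restriction of $\mu$ to an interval, then
\[
\sum_{ar+h=mn}\gamma_a\theta_r\alpha_m\beta_n\ll xL^{-A}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-Sk}]
We will show that
\begin{equation}\label{compare}
\sum_{\substack{n\le N\\n\in\Vl\cap U_k}}\big(\Lambda(n/k)-\fS(ql)\big)\ll\frac N{kL^{1/2+\eta}}.
\end{equation}
Every $kp$ with $p\nmid q$ lies in $U_k$, and $\log p=L+O(\log L)$ for $NL^{-10}<p\le N$. So \eqref{model} and \eqref{compare} give the theorem with $\Vl$ in place of $\V$. Lemmas \ref{lem-global} and \ref{lem-exc} then give it for $\V$.

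\emph{Extracting small prime factors.}
Take $A=50$, $K=200A$ and $\epsilon=1/(30K^2)$. For $i\le K$, let $\mathcal R_i$ be the set of split primes with $L^{(2i-1)\epsilon}<\log p\le L^{2i\epsilon}$. Then $\sum_{p\in\mathcal R_i}1/p=\frac\epsilon2\log L+O(1)$. Let $\omega_i(r)$ count the prime divisors of $r$ in $\mathcal R_i$, and put
\[
\theta_r=\fb(r)\prod_{i\le K}\frac1{1+\omega_i(r)},\qquad \tilde\fb(l)=\sum_{\substack{l=p_1\cdots p_Kr\\p_i\in\mathcal R_i}}\theta_r.
\]
These are Ramar\'e's weights. We have $0\le\tilde\fb\le\fb$. Moreover $\tilde\fb(l)=\fb(l)$ unless some $\omega_i(l)$ is zero, or $p^2\mid l$ for some $p\in\bigcup\mathcal R_i$. The first exception is covered by Lemma \ref{lem-exc}, since $\fS(ql)\ll\log L$. The second affects $O(N\exp(-L^\epsilon))$ integers $n$. So we may replace $\fb$ by $\tilde\fb$ in \eqref{compare}.

Split each $\mathcal R_i$ dyadically. This gives $O(L^{K(K+1)\epsilon})=O(L)$ boxes, each satisfying the hypotheses of Proposition \ref{prop-II}. Fix a box, and let $\gamma$ be the indicator of its products $p_1\cdots p_K$. Fix also a cell, and write $\nu=n/k=(tl+h)/(|\Delta|k)$, an integer prime to $q$. It is enough to prove that
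\begin{equation}\label{cell}
\sum_{\substack{\sqrt N<l\le X\\l\equiv l_0\,(q)}}(\gamma*\theta)(l)\big(\Lambda(\nu)-\fS(ql)\big)\ll NL^{-40}.
\end{equation}
With $y_1=N^{1/5}$ and $y_2=N^{1/10}$, Vaughan's identity reads
\begin{equation}\label{vaughan}
\Lambda(\nu)=\sum_{\substack{m\mid\nu\\m\le y_1}}\mu(m)\log\frac\nu m-\sum_{\substack{mj\mid\nu\\m\le y_1,\ j\le y_2}}\mu(m)\Lambda(j)+\sum_{\substack{mm'=\nu\\m>y_1}}\mu(m)\sum_{\substack{j\mid m'\\j>y_2}}\Lambda(j).
\end{equation}

\emph{The third sum.}
Its inner sum is at most $L$. Split $m$ and $|\Delta|km'$ dyadically, noting that their product is $O(N)$. Write $l=ar$. Detect $l\equiv l_0$ by multiplicative characters, and remove the cutoffs on $l$ by Mellin inversion at a cost $O(L)$ \cite[Lemma 13.11]{IK}. Both steps only twist $\gamma$ and $\theta$. The remaining equation is
\[
a\cdot(tr)+h=m\cdot(|\Delta|km').
\]
Apply Proposition \ref{prop-II} with $tr$ and $|\Delta|km'$ as variables. The total contribution is $O(NL^{4-A})$, uniformly in $k$ and $t$.

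\emph{The first two sums.}
Here we meet conditions $d\mid\nu$ with $d\le N^{3/10}$ and $(d,q)=1$. Each puts $l$ in the reduced class $-h/t$ modulo $d$. We claim that the indicator of $d\mid\nu$ may be replaced by $1_{(l,d)=1}/\phi(d)$. By partial summation it suffices to show that, for $y\le X$, $\chi_1$ modulo $q$ and fixed $B$,
\[
\sum_{\substack{d\le N^{3/10}\\(d,q)=1}}\frac1{\phi(d)}\sum_{\substack{\chi_2\bmod d\\\chi_2\text{ nonprincipal}}}\Big|\sum_{ar\le y}\gamma_a\theta_r\,\chi_1\chi_2(ar)\Big|\ll NL^{6-B}.
\]
If $\chi_2$ has conductor at most $L^B$, apply the Siegel--Walfisz theorem to the sum over $p_K$. Both $\chi_1\chi_2$ and $\chi\chi_1\chi_2$ are nonprincipal, so this saves any power of $L$.

For conductors $d_1\asymp W\ge L^B$, write $d=d_1d_2$, absorb coprimality to $d_2$ in the coefficients, and separate $a$ from $r$ as above. The large sieve \cite[Theorem 7.13]{IK} bounds the contribution by
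\[
\ll\frac{L^4}{W}(Y+W^2)^{1/2}\Big(\frac NY+W^2\Big)^{1/2}N^{1/2}\ll NL^4\big(W^{-1}+Y^{-1/2}+N^{-1/5}\big).
\]
Summing over dyadic $W$ proves the claim.

After the replacement, \eqref{GY} shows that the first sum in \eqref{vaughan} becomes $\fS(ql)+O(e^{-\eta\sqrt L})$. In the second sum $j$ is a power of a prime $p$. Separating the cases $p\mid m$ and $p\nmid m$, the first bound in \eqref{GY} shows that it becomes $O(e^{-\eta\sqrt L})$. This proves \eqref{cell}.
\end{proof}

\section{The bilinear estimate}\label{sec-II}

We prove Proposition \ref{prop-II}. The polynomial $F$ plays no role here, and we reuse the letters attached to it. The variables $a,a'$ range over $\mathcal A$, so $a,a'\asymp Y$. Since $Y_1$ exceeds every power of $L$, we call a quantity \emph{negligible} if it is $O(xYL^{O(1)}Y_1^{-1/2})$.

\subsection{A determinant equation}
Put $c=\alpha*\beta$, so that $|c|\le\tau$. By Cauchy--Schwarz in $r\ll x/Y$, it suffices to show that
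\begin{equation}\label{goal}
\Sigma:=\sum_r\Big|\sum_a\gamma_ac(ar+h)\Big|^2\ll xYL^{-2A}.
\end{equation}
Shiu's theorem \cite{Sh}, applied after dividing by $(j,a)$, gives for every $j$
\begin{equation}\label{shiu}
\sum_{n\le4x,\ n\equiv j\,(a)}\tau(n)^4\ll xL^{15}/Y.
\end{equation}
There are $O(Y^2/Y_1)$ pairs with $(a,a')>1$, so these contribute negligibly when the square is expanded. If $(a,a')=1$, the pairs $(n_1,n_2)=(a'r+h,ar+h)$ are exactly the solutions of $an_1-a'n_2=h(a-a')$.

Put $Q=L^{2A+1}$ and $H=\lfloor Y/Q^2\rfloor$. For $y\in\Z$ define
\[
\cM(y)=\frac1H\Big(1-\frac{|y|}H\Big)_+\sum_{q\le Q}\ \sum_{\substack{j\bmod q\\(j,q)=1}}e\Big(\frac{jy}q\Big),\qquad\cK(y)=1_{y=0}-\cM(y).
\]
These kernels are real, even and supported on $|y|\le Y$. They satisfy $|\cM|\ll Q^4/Y$ and $\sum_y|\cK(y)|\ll Q^2$. The Fourier transform of $\cK$ is
\[
\widehat\cK(\xi)=1-\sum_{j/q}\Big(\frac{\sin\pi H(\xi-j/q)}{H\sin\pi(\xi-j/q)}\Big)^2.
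\]
It is $O(1)$ everywhere. It is $O(Q^{-2})$ within distance $Q/Y$ of a fraction with denominator at most $Q$.

Up to a negligible error, $\Sigma=\Sigma(\cM)+\Sigma(\cK)$, where
\[
\Sigma(\mathcal N)=\sum_{(a,a')=1}\bar\gamma_a\gamma_{a'}\sum_{n_1,n_2}c(n_1)\overline{c(n_2)}\,\mathcal N\big(an_1-a'n_2-h(a-a')\big).
\]

\subsection{The major arcs}
\begin{lemma}\label{lem-major}
We have $\Sigma(\cM)\ll xYL^{-2A}$.
\end{lemma}

\begin{proof}
For given $a,a',n_1$ there are $O(1)$ values of $n_2$ with $|an_1-a'n_2|\ll Y$. So dropping the condition $(a,a')=1$ has a negligible effect.

Cut the ranges of $a$ and $a'$ into intervals of length $HQ^{-6}$. On each pair of intervals, replace $h(a-a')$ by one of its values in the triangular factor of $\cM$. This changes $\cM$ by $O(Q^{-2}/Y)$ and the sum by $O(xYL^3Q^{-2})$, which is acceptable. For each fraction $j/q$, split all variables into classes modulo $q$. We are left with $L^{O(1)}$ sums
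\[
\frac1{H^2}\sum_{y\in\Z}S(y)\overline{S'(y-y_0)},\qquad S(y)=\sum_{y<amn\le y+H}\gamma'_a\alpha'_m\beta'_n.
\]
Here $\gamma',\alpha',\beta'$ are restrictions of $\bar\gamma,\alpha,\beta$ to progressions modulo $q$, and $S'$ has the same shape as $S$. So it suffices to prove $\sum_y|S(y)|^2\ll xYH^2L^{-B}$ for every fixed $B$.

Put $\tilde\gamma(t)=\sum_a\gamma'_aa^{-1-it}$, and define $\tilde\alpha,\tilde\beta$ likewise. Let $T_0=xY/H\asymp xQ^2$. Then
\[
\frac1{xYH^2}\sum_y|S(y)|^2\ll\int_{\mathbb R}|\tilde\gamma\tilde\alpha\tilde\beta(t)|^2\min(1,T_0^2/t^2)\,dt.
\]
This is the usual Parseval bound, as in the proof of \cite[Lemma 14]{MR}. One writes $(y,y+H]$ as a difference of two intervals with a common right endpoint, averages over that endpoint, and applies Plancherel's theorem for the Mellin transform.

We have $|\tilde\gamma|\le1$, and the mean value theorem gives $\int_{-T}^T|\tilde\alpha\tilde\beta|^2\ll(T/x+1)L^3$. So $|t|>N^3$ contributes $O(N^{-1/2})$. The set where $|\tilde\gamma|\le L^{-B}$ contributes $O(Q^2L^{3-2B})$.

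Let $\mathcal T\subset[-N^3,N^3]$ be a $1$-separated set on which $|\tilde\gamma|>L^{-B}$. Put $j=\lceil3L/\log Y\rceil\ll L^{1-\epsilon}$. An integer is an ordered product of $j$ elements of $\mathcal A$ in at most $j!^K$ ways. The discrete mean value theorem \cite[Theorem 9.4]{IK}, applied to $\tilde\gamma^j$, gives
\[
|\mathcal T|\ll L^{2Bj+1}2^{Kj}j!^K=N^{o(1)}.
\]
Van der Corput's estimates give $\sum_{V<n\le2V}n^{it}\ll V/(1+|t|)+V^{1-\eta}$ for $|t|\le2N^3$. By duality, $\sum_{t\in\mathcal T}|\tilde\beta(t)|^2\ll L+|\mathcal T|V^{-\eta}\ll L$. Since $\tilde\alpha(t)\ll L^{-B}$ by \eqref{VK}, the remaining part of the integral is $O(L^{1-2B})$. Taking $B$ large finishes the proof.
\end{proof}

\subsection{The graph}
It remains to bound $\Sigma(\cK)$. For this we use only $|\alpha|,|\beta|\le1$, so by symmetry we may assume $M\ge V$. Put
\[
J=\lfloor L^{1/10}\rfloor,\qquad R=\lceil L^{1/2}\rceil,\qquad Z=(2^KY)^J.
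\]
Then $J^K\ge Q^4$, $Z^R=N^{o(1)}$ and $Z^{1/R}\ll1$. Let $\cD_j$ be the set of squarefree products of exactly $j$ primes from each $\cP_i$.

A \emph{vertex} is a pair $s=(P,d)$, where $P=(u,v)\in\Z^2$, $d\in\cD_J$ and
\[
V<v\le2V,\qquad\gcd(u,v)\le Y_1,\qquad\gcd(v,d)=1.
\]
The \emph{pads} of $s$ are the $J^K$ divisors of $d$ in $\cD_{J-1}$. Let $s'=(P',d')$ be another vertex, with $P'=(u',v')$. Suppose that $D=\gcd(d,d')$ is a pad and divides $\det(P,P')=uv'-u'v$. We then write $d=Da$ and $d'=Da'$, and put
\[
T(s,s')=\bar\gamma_a\gamma_{a'}\,\cK\big(\det(P,P')/D-h(a-a')\big).
\]
In all other cases $T(s,s')=0$. The matrix $T$ is Hermitian, and its nonzero entries have $\det(P,P')\ll DY$.

We use the following coordinates around $P$. Write $P=g(u_0,v_0)$ with $g=\gcd(u,v)$. Choose $u^*,v^*$ with $u_0v^*-u^*v_0=1$ and $0\le v^*<v_0$. Every $P'\in\Z^2$ has integer coordinates $z_1,z_2$ with
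\begin{equation}\label{coord}
u'=z_1u_0+z_2u^*,\qquad v'=z_1v_0+z_2v^*,\qquad\det(P,P')=gz_2.
\end{equation}
For a given pad, a neighbour of $s$ has $O(Y/g)$ choices of $z_2$ and then $O(g)$ choices of $z_1$. Summing $|\cK|$ over $a'$, we get for every vertex
\begin{equation}\label{row}
\sum_{s'}|T(s,s')|/a'\ll J^KQ^2.
\end{equation}

Call $s$ \emph{bad} if there are a nonzero $P'\in\Z^2$, pads $D_1,D_2$ of $s$ and integers $|j_1|,|j_2|\le Y^{1/5}$ such that
\begin{equation}\label{bad}
|v'|\le VY^{-4/5},\qquad\det(P,P')=j_1D_1+j_2D_2.
\end{equation}
Otherwise $s$ is \emph{good}.

\begin{lemma}\label{lem-bad}
For given $v$ and $d$ there are $O(VY^{-1/3})$ bad vertices with $0<u\le v$.
\end{lemma}

\begin{proof}
Fix $g\le Y_1\le Y^{1/100}$. Then $v^*$ determines $u$. A vector as in \eqref{bad} has $z_2\neq0$, since otherwise $|v'|\ge v_0>V/Y_1$. There are $O(J^{2K}Y^{2/5})$ possible values of $z_2$, each at most $Z$ in size. For each of them, the bound on $v'$ leaves $O(VY^{-4/5}+Z)$ values of $v^*$. Now sum over $z_2$ and $g$.
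\end{proof}

Let $s$ be good, $D$ a pad of $s$, and $C$ a large constant. Put
\[
\mathcal L=\{P'\in\Z^2:D\mid\det(P,P')\},\qquad\mathcal B=\{P'\in\mathbb R^2:|v'|\le2V,\ |\det(P,P')|\le CDY\}.
\]
The lattice $\mathcal L$ has covolume $D$, and $\mathcal B$ has area $\asymp DY$. By goodness and Minkowski's second theorem, the successive minima satisfy
\begin{equation}\label{minima}
\lambda_1\ge Y^{-9/10},\qquad\lambda_1\lambda_2\asymp1/Y.
\end{equation}
Consequently, for any coset $\mathcal L'$ of a sublattice of index $r$ in $\mathcal L$,
\begin{equation}\label{count}
|\mathcal L'\cap\mathcal B|\ll Y/r+Y^{9/10}.
\end{equation}

For a neighbour $s'$ of $s$, write $a'=pb$ with $p\in\cP_K$, so that $b\ll Y^{1/100}$. For $r\mid a'$ put $\xi_r=-u'/v'\bmod r$.

\begin{lemma}\label{lem-spread}
Let $s$ be good.
\begin{enumerate}
\item[(i)] The sum of $|T(s,s')|$ over the $s'$ with given $p$ and $\xi_p$ is $O(1)$.
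\item[(ii)] The sum of $|T(s,s')|/a'$ over the $s'$ with given $b$ and $\xi_b$ is $O(J^KQ^4/b^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the part of $T$ coming from $\cM$, whose entries are $O(Q^4/Y)$. For a given pad, prescribing $\xi_r$ puts $P'$ in a sublattice of index $r$ in $\mathcal L$. In (i) there are $O(Y^{1/100})$ choices of $b$, and $O(Y^{9/10})$ choices of $P'$ by \eqref{count}. In (ii) there are $O(Y/b)$ choices each of $p$ and $P'$. Both contributions are acceptable.

In the remaining part, $\det(P,P')=h(d-d')$, so $P'$ determines $s'$. For $r\mid a'$ we get $v'(u+\xi_rv)\equiv hd\pmod r$. As $hd$ is a unit modulo $r$, the class $\xi_r$ determines $P'$ modulo $r$. In (ii), each pad therefore allows $O(Y/b^2)$ vectors by \eqref{count}, which is acceptable.

In (i), suppose that $s'$ and $s''$ both occur, with $d'=D'pb'$ and $d''=D''pb''$. Then $(P'-P'')/p$ is an integer vector. Its second coordinate is at most $V/p$ in size, and its determinant with $P$ is $hb''D''-hb'D'$. Since $s$ is good, this vector is zero. So at most one $s'$ occurs.
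\end{proof}

\begin{lemma}\label{lem-minor}
For $D\in\cD_{J-1}$, let $T^D$ be the matrix that keeps only the entries of $T$ between good vertices with $\gcd(d,d')=D$. Its operator norm is $O(YL/Q)$.
\end{lemma}

\begin{proof}
We may drop $\bar\gamma_a\gamma_{a'}$. We may also drop the condition $(a,a')=1$ at a cost $2^K$. Indeed, its indicator is $\prod_i(1-1_{p_i=p_i'})$, and restricting a matrix to diagonal blocks does not increase its norm.

Group the vertices by the class of $u/v$ modulo $D$ and by the integer part of $(u/v)V^2/(DY)$. Each group interacts with $O(1)$ groups, so it suffices to treat one interacting pair. The vectors of both groups lie in the set $\mathcal L\cap\mathcal B$ attached to any one of their vertices.

Take a positively oriented basis of $\mathcal L$ attaining the successive minima. By \eqref{minima}, the coordinates in this basis satisfy $|y_i|\le X_i$, where
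\[
X_1X_2\asymp Y,\qquad X_1,X_2\gg Y^{1/10}.
\]
Also $\det(P,P')/D=y_1y_2'-y_2y_1'$. The entries are thus
\[
\int_0^1\widehat\cK(\xi)\,e\big(\xi(y_1y_2'-y_2y_1')\big)\,e(-\xi ha)\,e(\xi ha')\,d\xi.
\]
By Parseval's identity in $a$ and $a'$, the norm is at most $\sup_\xi|\widehat\cK(\xi)|\,n(\xi)$. Here $n(\xi)\ll Y$ is the norm of the matrix $e(\xi(y_1y_2'-y_2y_1'))$.

Choose a reduced fraction with $q\le Y/Q$ and $|\xi-j/q|\le Q/(qY)$. If $q\le Q$, then $\widehat\cK(\xi)\ll Q^{-2}$. Suppose that $q>Q$. The matrix is a tensor product, so $n(\xi)$ is the squared norm of the matrix $e(\xi y_1y_2')$. Hence
\[
n(\xi)\ll\sum_{|y|\le2X_2}\min\Big(X_1,\frac1{\|y\xi\|}\Big)\ll\Big(\frac{X_2}q+1\Big)(X_1+qL)\ll\frac{YL}Q.\qedhere
\]
\end{proof}

\subsection{Random divisibility conditions}
For $p\in\bigcup\cP_i$, let $\omega_p\in\Z/p\Z$ be independent and uniform. Let $1_s(\omega)$ be the indicator that $u+\omega_pv\equiv0\pmod p$ for all $p\mid d$. Thus $\E1_s=1/d$, and $1_s(0)$ is the indicator of $d\mid u$. Put
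\[
T_\omega(s,s')=T(s,s')1_s(\omega)1_{s'}(\omega)
\]
if $s$ and $s'$ are good, and $T_\omega(s,s')=0$ otherwise. Let $\mathbf e_s$ be the unit vector at $s$.

\begin{lemma}\label{lem-moment}
There is $\lambda\asymp J^KL/Q$ such that $\E\|T_\omega^R\mathbf e_s\|^2\le\lambda^{2R}/d$ for every vertex $s=(P,d)$.
\end{lemma}

\begin{proof}
Say that a function $\varphi(\omega)$ has \emph{low degree} if it is a sum of functions that each depend on at most $L$ coordinates. Write $\|\varphi\|_2^2=\E|\varphi|^2$. Let $E_r$ average over the coordinates $p\mid r$, and put $I_p=\|\varphi-E_p\varphi\|_2^2$. Expanding a function of low degree in characters gives
\begin{equation}\label{infl}
\sum_pI_p\le L\|\varphi\|_2^2,\qquad\|\varphi-E_r\varphi\|_2^2\le\sum_{p\mid r}I_p.
\end{equation}
Let $\varphi^{r,\xi}$ be $\varphi$ with the coordinates $p\mid r$ frozen at $\xi\bmod p$. For any $\varphi$,
\begin{equation}\label{freeze}
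\frac1r\|\varphi^{r,\xi}\|_2^2\le\|\varphi\|_2^2,\qquad\frac1r\sum_{\xi\bmod r}\|\varphi^{r,\xi}-\varphi\|_2^2=2\|\varphi-E_r\varphi\|_2^2.
\end{equation}

Let $s$ be good and let $\varphi$ have low degree. For a neighbour $s'$ of $s$, put $\varphi^{s'}=\varphi^{a',\xi_{a'}}$. With $a'=pb$,
\[
\varphi^{s'}-\varphi=(\varphi^{p,\xi_p}-\varphi)^{b,\xi_b}+(\varphi^{b,\xi_b}-\varphi).
\]
Lemma \ref{lem-spread}, together with \eqref{freeze} and \eqref{infl}, gives
\begin{align}
\sum_{s'}\frac{|T(s,s')|}{a'}\|\varphi^{s'}-\varphi\|_2^2
&\ll\sum_{p,\xi}\frac{\|\varphi^{p,\xi}-\varphi\|_2^2}p+J^KQ^4\sum_{b,\xi}\frac{\|\varphi^{b,\xi}-\varphi\|_2^2}{b^2}\notag\\
&\ll\Big(1+\frac{J^KQ^4}{Y_1}\Big)\sum_pI_p\ll L\|\varphi\|_2^2.\label{stable}
\end{align}

Call a random vector $\Phi$ \emph{admissible} if it is supported on finitely many good vertices and $\Phi(s)=1_s\Phi_s$, where $\Phi_s$ has low degree and does not depend on the coordinates $p\mid d$. Put
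\[
[\Phi]^2=\E\|\Phi\|^2=\sum_s\|\Phi_s\|_2^2/d.
\]
If $T(s,s')\neq0$, then $s$ and $s'$ impose the same conditions at the primes dividing $D$. So for admissible $\Phi$ and $\Psi$,
\[
\E\langle T_\omega\Psi,\Phi\rangle=\sum_{s,s'}\frac{T(s,s')}{Daa'}\,\E\big[\overline{\Phi_s^{s'}}\,\Psi_{s'}^{s}\big].
\]
Replace $\Phi_s^{s'}$ by $\Phi_s$ and $\Psi_{s'}^s$ by $\Psi_{s'}$. Since $Daa'=da'=d'a$, Cauchy--Schwarz with \eqref{row} and \eqref{stable} bounds the error by
\[
O\big((LJ^KQ^2)^{1/2}+L\big)[\Phi][\Psi]\ll\frac{J^KL}Q[\Phi][\Psi].
\]
In the new sum, fix $\omega$ and $D$, and apply Lemma \ref{lem-minor} to the vectors $\Phi_s/a$ and $\Psi_{s'}/a'$. This part is
\[
\ll\frac LQ\Big(\sum_{s:\,D\mid d}\frac{|\Phi_s|^2}d\Big)^{1/2}\Big(\sum_{s:\,D\mid d}\frac{|\Psi_s|^2}d\Big)^{1/2}.
\]
Each vertex has $J^K$ pads. Summing over $D$ and averaging over $\omega$, we obtain
\[
|\E\langle T_\omega\Psi,\Phi\rangle|\le\lambda[\Phi][\Psi]\qquad\text{with }\lambda\asymp J^KL/Q.
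\]

The lemma is trivial for bad $s$. For good $s$, let $\Phi^{(j)}=T_\omega^j(1_s\mathbf e_s)$ for $0\le j\le R$. Each entry is a sum over walks, and each walk involves at most $K(J+R)\le L$ primes. So $\Phi^{(j)}$ is admissible. Taking $\Psi=\Phi^{(j)}$ and $\Phi=\Phi^{(j+1)}$ gives $[\Phi^{(j+1)}]\le\lambda[\Phi^{(j)}]$. As $[\Phi^{(0)}]^2=1/d$, the lemma follows.
\end{proof}

We now return to the true divisibility conditions, that is, to $\omega=0$.

\begin{lemma}\label{lem-transfer}
Let $W_\omega(s)$ be either $\|T_\omega^R\mathbf e_s\|^2$ or $1_{s\text{ bad}}\sum_{s'}|T(s,s')|1_s1_{s'}$. For given $v,d$ and any $j\in\Z$, summing over vertices $s=((u,v),d)$,
\[
\sum_{jv<u\le(j+1)v}W_0(s)=\sum_{0<u\le v}\E W_\omega(s)+O(V^{2/3}).
\]
\end{lemma}

\begin{proof}
The shear $(u,v)\mapsto(u+jv,v)$ preserves the vertices, $T$ and badness. So the left side equals $\sum_{0<u\le v}W_\omega(s)$ with $\omega_p=j\bmod p$. Its average over a full period of $j$ is the main term. It therefore suffices to show that it varies by $O(V^{2/3})$ as $j$ varies.

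Fix $g$, and expand $W_0(s)$ as a sum over walks $(P_i,d_i)$ from $s$ of length at most $2R$. Each step changes the slope $u/v$ by $O(Z/V^2)$, so $\det(P,P_i)\ll RZ$. The identity
\[
v_i\det(P,P')=v\det(P_i,P')+v'\det(P,P_i)
\]
gives the same bound for any vector $P'$ that makes $(P_i,d_i)$ bad. So all relevant vectors have coordinates \eqref{coord} of size at most $Z^2$.

Cut the range of $v^*$ into $Z^{O(1)}$ intervals, on each of which every inequality
\[
V<z_1v_0+z_2v^*\le2V,\qquad|z_1v_0+z_2v^*|\le VY^{-4/5}\qquad(|z_1|,|z_2|\le Z^2)
\]
has a constant truth value. Fix one interval, the coordinates of all the $P_i$, and the $d_i$. There are $Z^{O(R)}=N^{o(1)}$ choices. These data determine all determinants, the gcd of the entries of each $P_i$, the size conditions and badness. Hence they determine the weight of the walk, which is $O(4^R)$.

The only remaining conditions are $d_i\mid u_i$, which imply $\gcd(v_i,d_i)=1$. They depend only on $(u_0,u^*)$ modulo the squarefree number $q=\LCM(d_i)=N^{o(1)}$. Put $w=v_0\gcd(q,v_0)$. Since $u^*v_0=u_0v^*-1$, the class of $u^*$ modulo $q$ is determined by $(u_0,v^*)\bmod q$ and $u_0v^*\bmod w$. The latter class is $1$ modulo $v_0$, so it is a unit modulo $w$.

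After fixing these classes, we are counting pairs $(u_0,v^*)$ as in Lemma \ref{lem-weil}, with $I_1=(jv_0,(j+1)v_0]$. The total variation in $j$ is thus at most $N^{o(1)}V^{3/5}$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Proposition \ref{prop-II}]
Put $f(s)=\bar\alpha_m\beta_n$ at vertices of the form $s=((dm,n),d)$, and $f(s)=0$ elsewhere. Then $|f|\le1$ and $\|f\|^2\ll|\cD_J|x$. We first show that
\begin{equation}\label{lift}
\Sigma(\cK)=\frac1{|\cD_{J-1}|}\sum_{s,s'}T(s,s')\overline{f(s)}f(s')+\text{negligible}.
\end{equation}

In $\Sigma(\cK)$ write $n_1=mn$, $n_2=m'n'$ and $t=an_1-a'n_2$. To each term and each $D\in\cD_{J-1}$ attach
\[
s=((Dam,n'),Da),\qquad s'=((Da'm',n),Da').
\]
The determinant is $Dt$. When $s$ and $s'$ are vertices, the term equals $T(s,s')\overline{f(s)}f(s')$, and every nonzero term on the right of \eqref{lift} arises exactly once. It remains to bound the cases in which $s$ or $s'$ is not a vertex.

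By \eqref{shiu}, the terms of $\Sigma(\cK)$ have total absolute value $O(xYQ^2L^{15})$. For each term, the proportion of $D$ sharing a prime with $aa'nn'$ is $O(JL^2/Y_1)$, so such $D$ contribute negligibly. For the other $D$, if $s$ is not a vertex then $\gcd(am,n')>Y_1$, and hence $\gcd(t,n_2)>Y_1$.

Fix $a,a',t$. The sum of $\tau(n_1)\tau(n_2)$ over the solutions is $O(xL^{15}/Y)$. If $(t,a)=1$, only $O(\tau(t)x/(YY_1))$ solutions have $\gcd(t,n_2)>Y_1$. For these, H\"older's inequality and \eqref{shiu} give an extra factor $(\tau(t)/Y_1)^{1/2}$. Only $O(Y/Y_1)$ of the values $t\ll Y$ have $(t,a)>1$. Summing $|\cK|$ over $a'$, and then summing over $t$ and $a$, gives a negligible total. The vertex $s'$ is treated in the same way, and \eqref{lift} follows.

For given $d$ and $v$, the support of $f$ has $0<u\le2dM$. As $M\ge V$, this range is covered by $O(dM/V)$ of the intervals in Lemma \ref{lem-transfer}. By that lemma, Lemma \ref{lem-bad} and \eqref{row}, the pairs containing a bad vertex contribute
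\[
\ll\sum_{d\in\cD_J}dM\Big(\frac{VY^{-1/3}J^KQ^2}d+V^{2/3}\Big)\ll|\cD_J|\,xJ^KQ^2Y^{-1/3}
\]
to the double sum in \eqref{lift}. The other pairs contribute $\langle T_0f,f\rangle$.

Each row of $T_0^R$ has $Z^{O(1)}$ nonzero entries. So Cauchy--Schwarz and Lemmas \ref{lem-transfer} and \ref{lem-moment} give
\[
\|T_0^Rf\|^2\le Z^{O(1)}\sum_s|f(s)|^2\|T_0^R\mathbf e_s\|^2\le Z^{O(1)}|\cD_J|\,x\lambda^{2R}.
\]
The operator $T_0$ is bounded and self-adjoint. H\"older's inequality for its spectral measure yields
\[
|\langle T_0f,f\rangle|\le\|f\|^{2-1/R}\|T_0^Rf\|^{1/R}\ll\lambda|\cD_J|x.
\]
Finally, $|\cD_J|\le|\cD_{J-1}|Y/J^K$. Therefore $\Sigma(\cK)\ll xYL/Q=xYL^{-2A}$. Together with Lemma \ref{lem-major}, this proves \eqref{goal}.
\end{proof}

\section{Further thoughts and conjectures}

Theorem \ref{thm-main} does not identify the term of order $N/\sqrt{\log N}$. That term depends on the multipliers $k\asymp1/\delta$, where a prime may have several multiples in $\V$. If these multiples follow a Poisson law, the least multiplier equals $k$ with probability about $\delta\rho(k)e^{-\delta k}$. This heuristic suggests the following statement.

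\begin{conjecture}
For generic $F$ and $\delta=\delta_F(N)$,
\[
\psi_F(N)=N\delta\Big(\log\frac1\delta+\sum_{k\ge1}\frac{\rho(k)-1}k+o(1)\Big).
\]
\end{conjecture}

We have not proved this. Inclusion-exclusion would require asymptotics for $S_{k_1,k_2}(N)$ and its higher analogues, on average over the $k_i$. These are correlations of order at least three, which Proposition \ref{prop-II} does not reach.

\end{document}
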